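\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd,mathpartir}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\sect}[1]{\langle #1\rangle}
\newcommand{\later}{{\triangleright}}
\newcommand{\Later}{{\blacktriangleright}}
\newcommand{\tick}[1]{{\checkmark}_{\!#1}}
\newcommand{\clock}{\mathsf{clock}}
\newcommand{\type}{\;\mathrm{type}}
\newcommand{\dfix}{\mathsf{dfix}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\inc}{\mathsf{in}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\Clk}{\mathrm{Clk}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\El}{\mathcal{E}l}
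\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dsub}{[(\diamond:\kappa')/(\alpha:\kappa)]}

\begin{document}

\title[One binder for variables, clocks and ticks]
{One Binder for Variables, Clocks and Ticks\\
A Short Soundness Proof for Clocked Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clocked Type Theory (CloTT) extends dependent type theory with guarded
recursion on multiple clocks. Mannaa, M{\o}gelberg and Veltri interpreted it in
a presheaf category and proved the interpretation sound, including the tick
constant, the clock-indexed universes, and the axioms of clock irrelevance, tick
irrelevance and fixed point unfolding. We give a short, self-contained proof of
their theorem.

The proof treats function types, clock quantification and the delay modality as
one construction, given by the Kripke formula for a dependent product. The
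universes are instances of one family over a presheaf of sets of clocks, so a
single argument provides all codes and their equations. The substitution lemma
is proved for raw expressions, independently of soundness.
\end{abstract}

\maketitle

\section*{Introduction}

Guarded recursion~\cite{Nak00} adds a fixed point operator to type theory
without loss of consistency, by giving the recursive call a type $\later A$
whose elements can be used only after a time step. If the modality is indexed by
clocks that can be quantified over, it also gives an encoding of coinductive
types~\cite{AM13}. Clocked Type Theory (CloTT)~\cite{BGM17} combines these
features with dependent types by means of \emph{ticks}, assumptions
$\alpha:\kappa$ which record a time step on the clock $\kappa$.

The standard semantics of CloTT is the presheaf model of Mannaa, M{\o}gelberg
and Veltri~\cite{MMV20}. Their main theorem says that every derivable judgement
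has a denotation, and that all equations and axioms hold. The proof has several
layers. Ticks are modelled by an adjunction, which is constructed from Kan
extensions through a category with negative times, lifted to families, and moved
across an equivalence with a slice category. Clock irrelevance and most of the
structure of universes are imported from Bizjak and M{\o}gelberg~\cite{BM20}.
These universes live in further categories $\mathsf{GR}[\Delta]$, so each
construction must be shown independent of $\Delta$, and the code for $\later$
requires a comparison between delay functors on different categories. Finally,
soundness is proved in one induction together with four lemmas on a calculus of
simultaneous substitutions.

This paper proves the same theorem without those layers, and without assuming
any result of \cite{MMV20} or \cite{BM20}. There are three simplifications.

First, a function in a presheaf model takes a morphism to a future stage together
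with a value at that stage. A delayed computation does the same, except that the
value is trivial and the morphism must use up time on a given clock. We cover
both cases, and clock quantification, by one notion of \emph{binder}.
Abstraction, the $\beta$- and $\eta$-rules and preservation of clock irrelevance
then each need one proof.

Second, we index the universe by the presheaf $K$ of \emph{sets} of clocks.
Inclusion between sets of clocks and membership of a clock in a set are then
expressed by families in the model, and can be assumed in a generic context like
any other premise. In such a context a family has exactly one code. This gives
all codes, the one for $\later$ included, and all their equations.

Third, we interpret raw expressions in lists of semantic binders and treat a
tick application $t[\alpha]$ as a lookup in the list, just like a variable. Only
single substitutions are needed, and the substitution lemma becomes an induction
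on expressions in which derivations play no part.

\subsection*{Overview}
Section~\ref{sec:syntax} fixes the type theory and Section~\ref{sec:psh} the
category. Section~\ref{sec:binders} introduces binders.
Sections~\ref{sec:fix}, \ref{sec:diamond} and~\ref{sec:cirr} treat fixed points,
the tick constant and clock irrelevance, and Section~\ref{sec:univ} treats
universes. Section~\ref{sec:interp} proves the main theorem
(Theorem~\ref{thm:main}) and checks that the interpretation is the one
of~\cite{MMV20}.

\subsection*{Related work}
The model is not new. The category, invariance under clock introduction, the
fibres of the universes, and the method of obtaining codes and their equations
from uniqueness in a generic case are due to \cite{BM20}. The quotient that we
use to define context extension by a tick is derived in \cite{MMV20} from Kan
extensions. The calculation in Lemma~\ref{lem:tirr}, the recursion in
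Lemma~\ref{lem:fix} and the formula in Lemma~\ref{lem:diamond} also come from
there. Starting from a partial interpretation is the method described by
Hofmann~\cite{Hof97}.

Lemma~\ref{lem:pi} exhibits a dependent right adjoint~\cite{BCM20}, and the
analogy between these and function types is developed in~\cite{GCK22}. Our
formulas are dependent versions of the possible-world semantics of Fitch-style
modalities~\cite{VRT22} and of the adjoint modalities induced by a
profunctor~\cite{Kav24}. The description of $\later$ as a limit over smaller
times appears in~\cite{BMSS12}.

Later models of CloTT build on \cite{MMV20}. They replace sets by cubical sets,
without clock irrelevance as an axiom~\cite{KMV22}, or natural numbers by larger
ordinals~\cite{Mog25}. Palombi and Sterling~\cite{PS22} give an abstract account
of multi-clock guarded recursion at the level of topoi. We know of no other
proof of the full soundness theorem.

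\section{Clocked Type Theory}\label{sec:syntax}

We use the annotated syntax for which the theorem of \cite{MMV20} is stated. A
context is a list of assumptions on distinct variables,
\[
 \xi \;::=\; x:A \;\mid\; \kappa:\clock \;\mid\; \alpha:\kappa ,
\]
where $A$ must be a type, and $\kappa$ in the last case a clock, in the preceding
context. We write $\Pi\xi.B$ for $\Pi(x:A).B$, $\forall\kappa.B$ and
$\later(\alpha:\kappa).B$, respectively, and $\lambda\xi.t$ for the three
abstractions. The non-dependent cases of the first and last are written
$A\to B$ and $\later^\kappa B$.

\begin{figure}[t]
\begin{mathpar}
\inferrule{x:A\in\Gamma}{\Gamma\vdash x:A}\and
\inferrule{\kappa:\clock\in\Gamma}{\Gamma\vdash\kappa:\clock}\and
\inferrule{\Gamma,\xi\vdash B\type}{\Gamma\vdash\Pi\xi.B\type}\and
\inferrule{\Gamma,\xi\vdash s:B}{\Gamma\vdash\lambda\xi.s:\Pi\xi.B}\and
\inferrule{\Gamma\vdash t:\Pi(x:A).B\\ \Gamma\vdash u:A}
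          {\Gamma\vdash t\,u:B[u/x]}\and
\inferrule{\Gamma\vdash t:\forall\kappa.B\\ \Gamma\vdash\kappa':\clock}
          {\Gamma\vdash t[\kappa']:B[\kappa'/\kappa]}\and
\inferrule{\Gamma\vdash t:\later(\alpha:\kappa).B}
          {\Gamma,\beta:\kappa,\Gamma'\vdash t[\beta]:B[\beta/\alpha]}\and
\inferrule{\Gamma,\kappa:\clock\vdash t:\later(\alpha:\kappa).B\\
           \Gamma\vdash\kappa':\clock}
          {\Gamma\vdash(\kappa.t)[\diamond:\kappa']:B\dsub}\and
\inferrule{\Gamma\vdash t:\later^\kappa A\to A}
          {\Gamma\vdash\dfix^\kappa t:\later^\kappa A}
\end{mathpar}
\begin{align*}
(\lambda\xi.s)\,u&\equiv s[u/x] &
\lambda(x:A).t\,x&\equiv t\\
(\lambda\xi.s)[\kappa']&\equiv s[\kappa'/\kappa] &
\lambda(\kappa:\clock).t[\kappa]&\equiv t\\
(\lambda\xi.s)[\beta]&\equiv s[\beta/\alpha] &
\lambda(\alpha:\kappa).t[\alpha]&\equiv t\\
(\kappa.\lambda\xi.s)[\diamond:\kappa']&\equiv s\dsub &
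(\kappa.\dfix^\kappa t)[\diamond:\kappa']&\equiv
  (t\,(\dfix^\kappa t))[\kappa'/\kappa]
\end{align*}
\caption{Typing rules and equations. In the three $\eta$-rules, $t$ is typed
outside the scope of the bound variable.}\label{fig:rules}
\end{figure}

The rules are those of Figure~\ref{fig:rules}, together with conversion,
congruence, and the usual rules for $\Sigma$-types, $\N$ and identity types with
reflection. Equations relate terms that are well typed in a common context. Every
rule tacitly assumes that its context and annotations are well formed.

Application to the tick constant, $(\kappa.t)[\diamond:\kappa']$, binds $\kappa$
in $t$. The substitution $\dsub$ turns a subterm $t[\alpha]$ into
$(\kappa.t)[\diamond:\kappa']$, leaving $t$ and the annotation unchanged.
Elsewhere it replaces $\kappa$ by $\kappa'$. The three axioms are
\begin{align}
\mathsf{cirr}\,t&:\forall\kappa'.\forall\kappa''.\;t[\kappa']=_A t[\kappa'']
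 &&\text{for } t:\forall\kappa.A,\ \kappa\text{ not free in }A,\label{ax:cirr}\\
\mathsf{tirr}\,t&:\later(\alpha:\kappa).\later(\alpha':\kappa).\;
  t[\alpha]=_A t[\alpha']
 &&\text{for } t:\later^\kappa A,\label{ax:tirr}\\
\mathsf{pfix}\,t&:\later(\alpha:\kappa).\;
  (\dfix^\kappa t)[\alpha]=_A t\,(\dfix^\kappa t)
 &&\text{for } t:\later^\kappa A\to A.\label{ax:pfix}
\end{align}

We do not display annotations. Each term former carries the types that are
parameters of its rule: abstractions and applications carry $\xi$ and $B$, and
$\dfix$ carries $A$. In $t[\beta]$ we drop the clock from the annotation, since
the declaration of $\beta$ determines it. Reflexivity and the three axioms are
annotated with their own types.

\subsection{Universes}
For each finite set $\Delta$ of clocks in the context there is a type
$\mathrm{U}_\Delta$. A term $t:\mathrm{U}_\Delta$ gives a type
$\mathrm{El}_\Delta(t)$, and a term $\inc_{\Delta,\Delta'}(t):\mathrm{U}_{\Delta'}$
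for $\Delta\subseteq\Delta'$. These satisfy
\begin{equation}\label{eq:in}
\begin{gathered}
\mathrm{El}_{\Delta'}(\inc_{\Delta,\Delta'}(t))\equiv\mathrm{El}_\Delta(t),\qquad
\inc_{\Delta,\Delta}(t)\equiv t,\\
\inc_{\Delta',\Delta''}(\inc_{\Delta,\Delta'}(t))\equiv\inc_{\Delta,\Delta''}(t).
\end{gathered}
\end{equation}
Each $\mathrm{U}_\Delta$ has the usual codes for $\N$, $\Pi$ and $\Sigma$, and we
allow a code for identity types as well. There are two further codes:
\begin{mathpar}
\inferrule{\Gamma,\kappa:\clock\vdash b:\mathrm{U}_{\Delta\cup\{\kappa\}}}
 {\Gamma\vdash\widehat\forall_\Delta\kappa.b:\mathrm{U}_\Delta}\and
\inferrule{\Gamma,\alpha:\kappa\vdash b:\mathrm{U}_\Delta\\ \kappa\in\Delta}
 {\Gamma\vdash\widehat\later_\Delta(\alpha:\kappa).b:\mathrm{U}_\Delta}
\end{mathpar}
Every code former has two equations, saying that it decodes to its type former
and that it commutes with inclusions. For example,
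\begin{equation}\label{eq:codes}
\begin{aligned}
\mathrm{El}_\Delta(\widehat\forall_\Delta\kappa.b)
 &\equiv\forall\kappa.\mathrm{El}_{\Delta\cup\{\kappa\}}(b),\\
\inc_{\Delta,\Delta'}(\widehat\forall_\Delta\kappa.b)
 &\equiv\widehat\forall_{\Delta'}\kappa.
  \inc_{\Delta\cup\{\kappa\},\Delta'\cup\{\kappa\}}(b).
\end{aligned}
\end{equation}

\section{A presheaf category}\label{sec:psh}

A \emph{time object} $w$ is a finite set of clocks, taken from a fixed countably
infinite supply, with a function $\delta_w:w\to\N$. We call $\delta_w(\lambda)$
the \emph{time} of $\lambda$. A morphism $\sigma:w\to v$ is a function with
$\delta_v(\sigma(\lambda))\le\delta_w(\lambda)$ for all $\lambda$. This defines a
category $\T$. We write $w+R$ for the disjoint union of two time objects,
renaming clocks as needed. The letter $\iota$ always denotes an injection
$w\to w+R$, and $\sigma+R:w+R\to v+R$ extends $\sigma$ by the identity. A subset
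$S\subseteq w$ is again a time object, and its inclusion $i:S\to w$ is such an
injection up to isomorphism.

The model is the category $\mathsf{GR}=\mathsf{Set}^{\T}$ of covariant
presheaves. A \emph{family} $A$ over a presheaf $\Gamma$ consists of sets
$A(\gamma)$, for all $w$ and $\gamma\in\Gamma(w)$, with functorial maps
$\sigma\cdot(-):A(\gamma)\to A(\sigma\cdot\gamma)$. An \emph{element} $t$ of $A$
chooses $t(\gamma)\in A(\gamma)$ so that
$\sigma\cdot t(\gamma)=t(\sigma\cdot\gamma)$. We regard $A$ as part of the data of
$t$. Families and elements are reindexed along $f:\Gamma'\to\Gamma$ by
precomposition, written $A[f]$ and $t[f]$. An operation is \emph{stable} if it
commutes with reindexing up to equality.

The pairs $(\gamma,a)$ with $a\in A(\gamma)$ form a presheaf $\Gamma.A$, with a
map $\p(\gamma,a)=\gamma$ and an element $\q(\gamma,a)=a$. An element $u$ of $A$
gives the section $\sect u(\gamma)=(\gamma,u(\gamma))$ of $\p$. The families
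\begin{gather*}
\N(\gamma)=\N,\qquad
(\Sigma_AB)(\gamma)=\{(a,b)\mid a\in A(\gamma),\ b\in B(\gamma,a)\},\\
\mathsf{Id}(t,u)(\gamma)=\{\ast\mid t(\gamma)=u(\gamma)\}
\end{gather*}
and their constructors and eliminators are computed in each fibre as in sets. They
are therefore stable and satisfy their usual equations, and $\mathsf{Id}(t,u)$
has an element only if $t=u$.

The presheaf $\Clk(w)=w$ is also regarded as a family over any $\Gamma$. Its
elements are the \emph{clocks over $\Gamma$}.

\section{Modelling ticks}\label{sec:binders}

The next definition covers the three kinds of assumption.

\begin{defi}
A \emph{binder} $e$ over $\Gamma$ is either a family $D$ over $\Gamma$, or a
symbol $\tick k$ where $k$ is a clock over $\Gamma$. An \emph{argument} of $e$ at
$\gamma\in\Gamma(w)$ is a pair $(\sigma,a)$ with $\sigma:w\to v$, such that
\begin{itemize}
\item if $e=D$, then $a\in D(\sigma\cdot\gamma)$;
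\item if $e=\tick k$, then $a=\ast$ and
      $\delta_v(k(\sigma\cdot\gamma))<\delta_w(k(\gamma))$.
\end{itemize}
\end{defi}

Put $\rho\cdot\ast=\ast$. Morphisms never increase time and injections preserve
it, so in both cases the following hold.
\begin{enumerate}
\item[(A1)] If $(\sigma,a)$ is an argument at $\gamma$, so is
 $(\rho\sigma,\rho\cdot a)$.
\item[(A2)] If $(\sigma,a)$ is an argument at $\tau\cdot\gamma$, then
 $(\sigma\tau,a)$ is one at $\gamma$. The converse holds when $\tau$ is an
 injection $\iota$.
\end{enumerate}

Let $(\Gamma.e)(v)$ be the set of triples $(\gamma,\sigma,a)$, where $(\sigma,a)$
is an argument at $\gamma$ and $\sigma$ has codomain $v$, modulo the
identifications
\begin{equation}\label{eq:rel}
[\tau\cdot\gamma,\sigma,a]=[\gamma,\sigma\tau,a]
\qquad\text{for all arguments $(\sigma,a)$ at $\tau\cdot\gamma$.}
\end{equation}
This is a presheaf with a projection to $\Gamma$, given by
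\[
\rho\cdot[\gamma,\sigma,a]=[\gamma,\rho\sigma,\rho\cdot a],\qquad
\p[\gamma,\sigma,a]=\sigma\cdot\gamma .
\]
For $e=D$, the map $[\gamma,\sigma,a]\mapsto(\sigma\cdot\gamma,a)$ has inverse
$(\gamma,a)\mapsto[\gamma,\id,a]$, and we use it to identify $\Gamma.e$ with the
presheaf $\Gamma.D$ above.

For a family $B$ over $\Gamma.e$, let $(\Pi_eB)(\gamma)$ be the set of functions
$b$ on the arguments at $\gamma$ such that
\begin{equation}\label{eq:pi}
b(\sigma,a)\in B([\gamma,\sigma,a]),\qquad
\rho\cdot b(\sigma,a)=b(\rho\sigma,\rho\cdot a).
\end{equation}
By (A2) and \eqref{eq:rel}, the formula $(\tau\cdot b)(\sigma,a)=b(\sigma\tau,a)$
makes $\Pi_eB$ a family over $\Gamma$.

A binder is reindexed along $f:\Gamma'\to\Gamma$ by reindexing $D$ or $k$. The
arguments of $e[f]$ at $\gamma$ are exactly those of $e$ at $f(\gamma)$, so there
is a map
\[
f.e:\Gamma'.e[f]\to\Gamma.e,\qquad
[\gamma,\sigma,a]\mapsto[f(\gamma),\sigma,a],
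\]
with $\p\circ f.e=f\circ\p$. In statements about stability, inputs over
$\Gamma.e$ are reindexed along $f.e$.

\begin{lem}\label{lem:pi}
The formula $t(\gamma)(\sigma,a)=s([\gamma,\sigma,a])$ defines a bijection between
elements $t$ of $\Pi_eB$ and elements $s$ of $B$. Both $\Pi$ and this bijection
are stable.
\end{lem}
\begin{proof}
On either side, an element is a function on triples $(\gamma,\sigma,a)$ that
satisfies \eqref{eq:pi} for each $\gamma$ and respects \eqref{eq:rel}. The sets
$(\Pi_eB)(f(\gamma))$ and $(\Pi_{e[f]}B[f.e])(\gamma)$ have the same defining
conditions and the same action, and the formula for the bijection commutes with
replacing $\gamma$ by $f(\gamma)$.
\end{proof}

We write $\overline{(-)}$ for both directions. For elements $t$ of $\Pi_DB$ and
$u$ of $D$, put $\ev(t,u)=\overline t[\sect u]$. This is stable because
$f.D\circ\sect{u[f]}=\sect u\circ f$. Tick irrelevance will come from the
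following instance of \eqref{eq:rel}.

\begin{lem}\label{lem:tirr}
The maps $\p$ and $\p.\tick k$ from $\Gamma.\tick k.\tick{k[\p]}$ to
$\Gamma.\tick k$ are equal.
\end{lem}
\begin{proof}
They send $[[\gamma,\tau,\ast],\sigma,\ast]$ to $[\gamma,\sigma\tau,\ast]$ and
$[\tau\cdot\gamma,\sigma,\ast]$, respectively.
\end{proof}

\section{Modelling guarded recursion}\label{sec:fix}

For a family $A$ and a clock $k$ over $\Gamma$, write
$\Later^kA=\Pi_{\tick k}(A[\p])$.

\begin{lem}\label{lem:fix}
For each element $t$ of $\Pi_{\Later^kA}(A[\p])$ there is exactly one element
$\phi$ of $\Later^kA$ with $\overline\phi=\ev(t,\phi)[\p]$. The operation
$\dfix^k(t)=\phi$ is stable.
\end{lem}
\begin{proof}
The equation says that, for every argument $(\sigma,\ast)$ at $\gamma$,
\[
\phi(\gamma)(\sigma,\ast)=\overline t(\sigma\cdot\gamma,\phi(\sigma\cdot\gamma)).
\]
Since $k(\sigma\cdot\gamma)$ has less time than $k(\gamma)$, this determines
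$\phi(\gamma)$ by recursion on the time of $k(\gamma)$. Along with the recursion we
check that $\phi(\gamma)$ satisfies \eqref{eq:pi} and that
$\tau\cdot\phi(\gamma)=\phi(\tau\cdot\gamma)$. The second claim at
$\sigma\cdot\gamma$ gives
\[
\rho\cdot\phi(\gamma)(\sigma,\ast)
=\overline t(\rho\sigma\cdot\gamma,\phi(\rho\sigma\cdot\gamma))
=\phi(\gamma)(\rho\sigma,\ast),
\]
which is the first claim at $\gamma$. Both sides of the second claim at $\gamma$
send $(\sigma,\ast)$ to
$\overline t(\sigma\tau\cdot\gamma,\phi(\sigma\tau\cdot\gamma))$. Stability holds
because $\phi[f]$ solves the equation for $t[f]$.
\end{proof}

\section{Modelling $\diamond$}\label{sec:diamond}

Any clock can be reached by a time step from a fresh clock with more time. Let
$k$ be a clock over $\Gamma$ and $\gamma\in\Gamma(w)$. Form $w+\{\mu\}$, where
$\mu$ has time $\delta_w(k(\gamma))+1$, and let $r_\gamma:w+\{\mu\}\to w$ be the
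retraction of $\iota$ that sends $\mu$ to $k(\gamma)$. Then $(r_\gamma,\ast)$ is
an argument of $\tick\q$ at $(\iota\cdot\gamma,\mu)\in(\Gamma.\Clk)(w+\{\mu\})$.

\begin{lem}\label{lem:diamond}
The formula $d_k(\gamma)=[(\iota\cdot\gamma,\mu),r_\gamma,\ast]$ defines a map
$d_k:\Gamma\to\Gamma.\Clk.\tick\q$ with $\p\circ d_k=\sect k$ and
$d_k\circ f=(f.\Clk.\tick\q)\circ d_{k[f]}$.
\end{lem}
\begin{proof}
Let $\sigma:w\to v$. The time of $k(\sigma\cdot\gamma)$ is at most that of
$k(\gamma)$, so extending $\sigma$ by $\mu\mapsto\mu$ gives a morphism $\sigma'$
from the domain of $r_\gamma$ to that of $r_{\sigma\cdot\gamma}$. It satisfies
$\sigma r_\gamma=r_{\sigma\cdot\gamma}\sigma'$ and $\sigma'\iota=\iota\sigma$. By
\eqref{eq:rel},
\[
\sigma\cdot d_k(\gamma)
=[(\iota\cdot\gamma,\mu),r_{\sigma\cdot\gamma}\sigma',\ast]
=[(\iota\sigma\cdot\gamma,\mu),r_{\sigma\cdot\gamma},\ast]
=d_k(\sigma\cdot\gamma).
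\]
The two equations follow from
$r_\gamma\cdot(\iota\cdot\gamma,\mu)=(\gamma,k(\gamma))$ and
$\iota\cdot f(\gamma)=f(\iota\cdot\gamma)$.
\end{proof}

\section{Modelling clock irrelevance}\label{sec:cirr}

\begin{defi}
A family $A$ is \emph{invariant} (under clock introduction) if
$\iota\cdot(-):A(\gamma)\to A(\iota\cdot\gamma)$ is a bijection for all
$\gamma\in\Gamma(w)$ and all injections $\iota:w\to w+R$.
\end{defi}

\begin{lem}\label{lem:inv}
The family $\N$ is invariant, and invariant families are closed under reindexing,
$\Sigma$ and $\mathsf{Id}$. If $B$ is invariant, so is $\Pi_eB$, for every binder
$e$.
\end{lem}
\begin{proof}
The first sentence is immediate from the fibrewise formulas, using injectivity of
$\iota\cdot(-)$ for $\mathsf{Id}$. For the second, let
$c\in(\Pi_eB)(\iota\cdot\gamma)$ and let $(\sigma,a)$ be an argument at $\gamma$.
Since $(\sigma+R)\iota=\iota\sigma$, (A1) and (A2) show that
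$(\sigma+R,\iota\cdot a)$ is an argument at $\iota\cdot\gamma$, and
$[\iota\cdot\gamma,\sigma+R,\iota\cdot a]=\iota\cdot[\gamma,\sigma,a]$. By
invariance of $B$ there is a unique $b(\sigma,a)\in B([\gamma,\sigma,a])$ with
\begin{equation}\label{eq:descend}
\iota\cdot b(\sigma,a)=c(\sigma+R,\iota\cdot a).
\end{equation}
Every preimage of $c$ satisfies \eqref{eq:descend}, so it remains to show that $b$
is one. It satisfies \eqref{eq:pi}, because
\[
\iota\rho\cdot b(\sigma,a)=(\rho+R)\cdot c(\sigma+R,\iota\cdot a)
=c(\rho\sigma+R,\iota\rho\cdot a)=\iota\cdot b(\rho\sigma,\rho\cdot a).
\]
Finally, let $(\tau,a)$ be an argument at $\iota\cdot\gamma$, with
$\tau:w+R\to v$. Let $r:v+R\to v$ be the identity on $v$ and $\tau$ on $R$. Then
$r\circ(\tau\iota+R)=\tau$, so acting by $r$ on \eqref{eq:descend} with
$\sigma=\tau\iota$ gives $b(\tau\iota,a)=c(\tau,a)$. Thus $\iota\cdot b=c$.
\end{proof}

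\begin{lem}\label{lem:cirr}
If $A$ is invariant and $t$ is an element of $\Pi_\Clk(A[\p])$, then
$\ev(t,k)=\ev(t,k')$ for all clocks $k,k'$.
\end{lem}
\begin{proof}
Given $\gamma\in\Gamma(w)$, form $w+\{\mu\}$ where $\mu$ has at least as much time
as any clock of $w$. Then $\overline t(\iota\cdot\gamma,\mu)=\iota\cdot a$ for some
$a\in A(\gamma)$. Acting by the retraction $\mu\mapsto\lambda$ gives
$\overline t(\gamma,\lambda)=a$ for every $\lambda\in w$.
\end{proof}

\section{Universes}\label{sec:univ}

Fix a Grothendieck universe containing $\T$, and call a family \emph{small} if
its fibres lie in it. Following~\cite{HS99}, let $\U(w)$ be the set of small
invariant families $X$ over the presheaf $\T(w,-)$, with action by reindexing:
$(\tau\cdot X)(\sigma)=X(\sigma\tau)$. The formulas
$A(\gamma)=c(\gamma)(\id)$ and $c(\gamma)(\sigma)=A(\sigma\cdot\gamma)$, with the
inherited actions, are mutually inverse and stable. We use them to identify maps
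$c:\Gamma\to\U$ with small invariant families $A$ over $\Gamma$.

Let $K(w)$ be the set of subsets of $w$, with action by direct image. A
\emph{clock set} over $\Gamma$ is a map $\chi:\Gamma\to K$. Singletons, finite
unions, membership and inclusion are defined pointwise. For any presheaf $Z$,
define a family over $\Gamma$ by
\[
Z_\chi(\gamma)=Z(\chi(\gamma)),
\]
where $\sigma$ acts through its restriction
$\sigma|:\chi(\gamma)\to\chi(\sigma\cdot\gamma)$. This is stable in $\chi$. It is
always invariant, because $\iota|$ is an isomorphism. We use three instances. The
elements of $\Clk_\chi$ are the clocks in $\chi$, those of $K_\chi$ are the clock
sets included in $\chi$, and $\U_\chi$ is the universe.

For an element $t$ of $\U_\chi$ and $\chi\subseteq\chi'$, acting on $t(\gamma)$ by
the inclusions of $\chi(\gamma)$ into $\chi'(\gamma)$ and into $w$ gives
\[
\inc_{\chi,\chi'}(t)(\gamma)\in\U(\chi'(\gamma)),\qquad
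\El(t)(\gamma)\in\U(w).
\]
Inclusions commute with restrictions, so $\inc_{\chi,\chi'}(t)$ is an element of
$\U_{\chi'}$ and $\El(t)$ is a map $\Gamma\to\U$, that is, a small invariant family.
Both operations are stable. They satisfy \eqref{eq:in} because inclusions compose.

\begin{defi}
A pair $(\Gamma,\chi)$ is \emph{tight} if each $\gamma\in\Gamma(w)$ is of the form
$i\cdot\gamma_0$ for exactly one $\gamma_0\in\Gamma(\chi(\gamma))$.
\end{defi}

The pair $(K,\id)$ is tight. If $(\Gamma,\chi)$ is tight and $D$ is invariant, then
$(\Gamma.D,\chi\p)$ is tight, by the definition of invariance.

\begin{lem}\label{lem:tight}
If $(\Gamma,\chi)$ is tight, every small invariant family over $\Gamma$ is
$\El(t)$ for exactly one element $t$ of $\U_\chi$.
\end{lem}
\begin{proof}
Let the family be $c:\Gamma\to\U$. The set $\chi(\gamma_0)$ is the whole time object
$\chi(\gamma)$, so $\El(t)=c$ forces $t(\gamma)=t(\gamma_0)=c(\gamma_0)$.
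Conversely, $t(\gamma)=c(\gamma_0)$ defines an element, since
$(\sigma\cdot\gamma)_0=\sigma|\cdot\gamma_0$ by uniqueness, and
$\El(t)(\gamma)=i\cdot c(\gamma_0)=c(\gamma)$.
\end{proof}

\subsection{Modelling the codes}
Each code former $F$ takes a list $\vec x$ of \emph{premises} over
$(\Gamma,\chi)$ and must return a code for a family $F(\vec x)$:
\[
\begin{array}{l|l|l}
F&\vec x&F(\vec x)\\ \hline
\N&\text{none}&\N\\
\Pi,\ \Sigma& a:\U_\chi,\quad b:\U_{\chi\p}\text{ over }\Gamma.\El(a)
   &\Pi_{\El(a)}\El(b),\ \ \Sigma_{\El(a)}\El(b)\\
\mathsf{Id}& a:\U_\chi,\quad t,u:\El(a)&\mathsf{Id}(t,u)\\
\forall& b:\U_{\chi\p\cup\{\q\}}\text{ over }\Gamma.\Clk&\Pi_\Clk\El(b)\\
\later& k:\Clk_\chi,\quad b:\U_{\chi\p}\text{ over }\Gamma.\tick k
   &\Pi_{\tick k}\El(b)
\end{array}
\]
Each $F(\vec x)$ is small, stable in $\vec x$, and invariant by
Lemma~\ref{lem:inv}. If $\chi\subseteq\chi'$, applying inclusions to $a$ and $b$
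gives premises $\inc(\vec x)$ over $(\Gamma,\chi')$, and
$F(\inc(\vec x))=F(\vec x)$ by \eqref{eq:in}.

\begin{prop}\label{prop:codes}
For each $F$ there is a stable operation giving elements $\code F_\chi(\vec x)$ of
$\U_\chi$, such that
\[
\El(\code F_\chi(\vec x))=F(\vec x),\qquad
\inc_{\chi,\chi'}(\code F_\chi(\vec x))=\code F_{\chi'}(\inc(\vec x)).
\]
\end{prop}
\begin{proof}
By Lemma~\ref{lem:pi} we may replace a premise $b$ by $\overline b$. Then $\vec x$
is a list of elements over $\Gamma$, each of a family obtained by a stable
operation from $\chi$ and the earlier elements. These families are invariant by
Lemma~\ref{lem:inv}. Extend $(K,\id)$ by them, one after another. The result is a
tight pair $(P,\chi_P)$ with premises $\vec x_P$, such that every $(\chi,\vec x)$
over any $\Gamma$ is the reindexing of $(\chi_P,\vec x_P)$ along a unique
$f:\Gamma\to P$. Lemma~\ref{lem:tight} gives a code $c$ for $F(\vec x_P)$, and we put
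$\code F_\chi(\vec x)=c[f]$. This is stable by uniqueness of $f$, and
$\El(c[f])=F(\vec x_P)[f]=F(\vec x)$.

For the second equation, first extend $(K,\id)$ by the invariant family $K_{\id}$.
This gives a generic pair of clock sets $\chi\subseteq\chi'$, where $\chi'$ is the
projection to $K$. Now extend by premises for $\chi$ as before, obtaining a presheaf
$P'$. Every triple $(\chi',\chi,\vec x)$ is a reindexing of the one over $P'$, so
by stability it suffices to prove the equation there. But $(P',\chi')$ is tight,
and $\El$ sends both sides to $F(\vec x)$, so Lemma~\ref{lem:tight} applies.
\end{proof}

\section{Interpretation of syntax}\label{sec:interp}

A \emph{semantic context} is a list $G=(z_1:e_1,\dots,z_n:e_n)$ of distinct
variables with binders, where $e_j$ is a binder over $1.e_1.\cdots.e_{j-1}$. The
binder is a family for a term variable, $\Clk$ for a clock variable, and some
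$\tick k$ for a tick variable. We also write $G$ for the presheaf
$1.e_1.\cdots.e_n$.

We define a partial denotation $\den E_G$ by recursion on the raw expression $E$,
omitting the subscript when it is unchanged. Assumptions denote binders, and
$G,\xi$ is $G$ extended by the variable of $\xi$ with the binder $\den\xi_G$. Adding
the assumptions of a context $\Gamma$ in turn to the empty list defines
$\den\Gamma$. The clauses are
\begin{align*}
\den{x:A}&=\den A & \den{\Pi\xi.B}&=\Pi_{\den\xi}\den B_{G,\xi}\\
\den{\kappa:\clock}&=\Clk & \den{\lambda\xi.s}&=\overline{\den s_{G,\xi}}\\
\den{\alpha:\kappa}&=\tick{\den\kappa} & \den{t\,u}&=\ev(\den t,\den u)\\
\den\Delta&=\textstyle\bigcup_{\kappa\in\Delta}\{\den\kappa\} &
 \den{t[\kappa]}&=\ev(\den t,\den\kappa)\\
\den{\mathrm{U}_\Delta}&=\U_{\den\Delta} &
 \den{(\kappa.t)[\diamond:\kappa']}
   &=\overline{\den t_{G,\kappa:\Clk}}\,[d_{\den{\kappa'}}]\\
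\den{\mathrm{El}_\Delta(t)}&=\El(\den t) &
 \den{\dfix^\kappa t}&=\dfix^{\den\kappa}(\den t).
\end{align*}
Inclusions, codes, and the formers for $\Sigma$, $\N$ and identity types likewise
denote the operations of Sections~\ref{sec:univ} and~\ref{sec:psh}. Reflexivity
and the three axioms denote the unique element of the denotation of their type
annotation, provided that all fibres of this family are singletons.

The remaining expressions are the \emph{references}. A reference to a term or clock
variable $z$ is $z$ itself, and a reference to a tick variable $z$ is a term $t[z]$.
They are looked up in the list:
\begin{equation}\label{eq:lookup}
\begin{gathered}
\den z_{G,z:D}=\q,\qquad
\den{t[z]}_{G,z:\tick k}=\overline{\den t_G},\\
\den E_{G,z:e}=\den E_G[\p]\quad\text{if $E$ is a reference to a variable other than $z$.}
\end{gathered}
\end{equation}

A clause applies when the subexpressions and annotations have denotations that are
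valid inputs for its operation. For example, if $t[z]$ is annotated by $B$, with
bound tick $\alpha$, then $\den t_G$ must be an element of
$\Pi_{\tick k}\den B_{G,\alpha:\tick k}$. All such conditions are equalities of
families, inclusions of clock sets, or the singleton condition above, so reindexing
preserves them.

Three facts follow by induction on $E$. Denotations are unchanged by renaming a
variable in both $G$ and $E$. If $\den E_G$ is defined, the free variables of $E$
occur in $G$. If $E$ is a type, $\den E_G$ is invariant, by Lemma~\ref{lem:inv} and
the invariance of $\U_\chi$ and $\El(t)$.

\subsection{Substitution lemma}
An \emph{elementary substitution} $(\theta,f):G'\to G$ pairs an operation $\theta$
on expressions with a map $f$ of presheaves. There are three basic ones:
\begin{align*}
(\id,\p)&:(G_0,z:e)\to G_0,\tag{W}\\
([u/z],\sect{\den u_{G_0}})&:G_0\to(G_0,z:D),\tag{S}\\
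(\dsub,d_{\den{\kappa'}_{G_0}})&:G_0\to(G_0,\kappa:\Clk,\alpha:\tick\q).\tag{T}
\end{align*}
In (S), $u$ is a term or a clock according to the kind of $z$, and $\den u_{G_0}$
must be an element of $D$. The other elementary substitutions arise by repeated
\emph{lifting}: from $(\theta,f):G'\to G$ and a fresh $z$ we obtain
$(\theta,f.e):(G',z:e[f])\to(G,z:e)$.

\begin{lem}[Substitution]\label{lem:subst}
Let $(\theta,f):G'\to G$ be elementary. If $\den E_G$ is defined, then
$\den{E\theta}_{G'}$ is defined and equals $\den E_G[f]$.
\end{lem}
\begin{proof}
We run the following argument twice, first for (W) and its lifts, and then for the
rest. It is an induction on $E$, with an inner induction on the number of lifts.

If $E$ is not a reference, $\theta$ commutes with its outermost former. Apply the
induction hypothesis to the immediate subexpressions, lifting $(\theta,f)$ under
bound variables. The claim follows, because the conditions of the clause are
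preserved by reindexing and its operation is stable. For $\diamond$, stability is the
last equation of Lemma~\ref{lem:diamond}.

Let $E$ be a reference, and consider a lift $(\theta,f.e):(G',z:e[f])\to(G,z:e)$.
If $E=z$, the claim is $\q[f.e]=\q$. If $E=t[z]$, then Lemma~\ref{lem:pi} and the
induction hypothesis for $t$ and the annotation give
\[
\overline{\den t_G}[f.e]=\overline{\den t_G[f]}=\overline{\den{t\theta}_{G'}}
=\den{(t\theta)[z]}_{G',z:e[f]}.
\]
If $E$ refers to another variable, the inner induction hypothesis gives
\[
\den E_{G,z:e}[f.e]=\den E_G[f][\p]=\den{E\theta}_{G'}[\p]
=\den{E\theta}_{G',z:e[f]}.
\]
The last step is \eqref{eq:lookup} in the first run, where $E\theta=E$. In the second
run it is the result of the first.

It remains to treat a reference and a basic substitution. For (W) the claim is
\eqref{eq:lookup}. For (S) and (T), $f$ is a section of the projection
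$\pi:G\to G_0$. If $E$ refers to a variable of $G_0$, then
$\den E_G=\den E_{G_0}[\pi]$. All free variables of $E$ are then in $G_0$, so
$E\theta=E$ and the claim follows. Otherwise there are three cases. For $E=z$ in
(S), use $\q[\sect{\den u}]=\den u$. For $E=\kappa$ in (T), use
$\p\circ d_k=\sect k$. For $E=t[\alpha]$ in (T), the claim is the clause defining
$\den{(\kappa.t)[\diamond:\kappa']}$.
\end{proof}

We refer to the case (W) of the lemma as \emph{weakening}.

\subsection{Soundness}
We can now prove the theorem of Mannaa, M{\o}gelberg and Veltri. Derivations may use
all rules of Section~\ref{sec:syntax}, including identity reflection, the rules for
universes, and the axioms \eqref{ax:cirr}, \eqref{ax:tirr} and \eqref{ax:pfix}.

\begin{thm}\label{thm:main}
Suppose that a judgement in context $\Gamma$ is derivable. Then $\den\Gamma$ is
defined, and so are the denotations in $\den\Gamma$ of the types, terms and clocks
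that the judgement concerns. If the judgement is $\Gamma\vdash t:A$, then $\den t$
is an element of $\den A$. If it is an equation, its two sides have the same
denotation.
\end{thm}
\begin{proof}
By induction on the derivation. Context formation, type formation, abstraction,
conversion and congruence are immediate from the clauses. The rules for variables
follow from \eqref{eq:lookup} and weakening. In the rules for $\Sigma$, $\N$ and
identity types, Lemma~\ref{lem:subst} turns substitution into reindexing, after which
they hold fibre by fibre.

\emph{Applications and $\beta$-rules.} Each of the four applications of $t$ in
Figure~\ref{fig:rules} has a type of the form $B\theta$ and denotes
$\overline{\den t}[f]$. Here $f$ is $\sect{\den u}$, $\sect{\den{\kappa'}}$, a
composite of projections, or $d_{\den{\kappa'}}$, respectively. By
Lemma~\ref{lem:subst} this is an element of $\den B[f]=\den{B\theta}$. In the third
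case we rename $\alpha$ to $\beta$ and weaken once for each entry of $\Gamma'$. If
$t=\lambda\xi.s$, the application denotes $\den s[f]$, which is $\den{s\theta}$ for the
same reason.

\emph{$\eta$-rules.} We must show that the body of the abstraction denotes
$\overline{\den t}$. For a tick this is \eqref{eq:lookup}. For a binder $D$, weakening
shows that the body denotes
$\ev(\den t[\p],\q)=\overline{\den t}[\p.D\circ\sect\q]$, and $\p.D\circ\sect\q=\id$.

\emph{Fixed points.} By weakening, $\later^\kappa A$ and $\later^\kappa A\to A$
denote the families of Lemma~\ref{lem:fix}, which gives the typing rule. In the
unfolding equation let $\phi=\den{\dfix^\kappa t}$ over $\den\Gamma.\Clk$, and let
$k=\den{\kappa'}$. By Lemmas~\ref{lem:fix} and~\ref{lem:diamond} the left side denotes
\[
\overline\phi[d_k]=\ev(\den t,\phi)[\p\circ d_k]=\ev(\den t,\phi)[\sect k],
\]
and by Lemma~\ref{lem:subst} so does the right side.

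\emph{Universes.} By \eqref{eq:lookup} we have
$\den\Delta_{G,z:e}=\den\Delta_G\circ\p$ for $z\notin\Delta$. So the premises of the
rule for each code denote premises as listed in Section~\ref{sec:univ}. The equations
\eqref{eq:in} were verified there, and those of the form \eqref{eq:codes} are
Proposition~\ref{prop:codes}.

\emph{Axioms.} If all fibres of $B$ are singletons, so are those of $\Pi_eB$. It is
therefore enough to show that the two sides of each identity have the same
denotation under the quantifiers.
\begin{itemize}
\item In \eqref{ax:pfix} they denote $\overline\phi$ and $\ev(\den t,\phi)[\p]$, where
 $\phi=\den{\dfix^\kappa t}$. These agree by Lemma~\ref{lem:fix}.
\item In \eqref{ax:tirr} they denote $\overline{\den t}[\p]$ and
 $\overline{\den t[\p]}=\overline{\den t}[\p.\tick{\den\kappa}]$. These agree by
 Lemma~\ref{lem:tirr}.
\item In \eqref{ax:cirr}, let $G$ be $\den\Gamma$ extended by $\kappa'$ and
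 $\kappa''$. The type $A$ has a denotation in $(\den\Gamma,\kappa:\Clk)$ and does not
 mention $\kappa$, so by renaming and weakening it has one in $G$. By weakening again,
 $\den t_G$ is an element of $\den{\forall\kappa.A}_G=\Pi_\Clk(\den A_G[\p])$. Since
 $\den A_G$ is invariant, Lemma~\ref{lem:cirr} applies.\qedhere
\end{itemize}
\end{proof}

\subsection{Agreement with the original interpretation}\label{sec:agree}
The proof is complete. It remains to compare our definitions with those of
\cite{MMV20}. The presheaf $\Gamma.\tick k$ and its projection are their
${\blacktriangleleft}^k\Gamma$ and $\p_{\blacktriangleleft^k}$, written as a quotient.
Our $\Pi_D$ is the usual dependent product, $d_k$ is their $d\circ\sect k$, and
$\U_\chi$ and $\El$ have the same fibres as their universes and families of elements.

The delay type is encoded differently. Let $\gamma\in\Gamma(w)$. If $k(\gamma)$ has
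time $0$, there are no arguments at $\gamma$, and $(\Pi_{\tick k}B)(\gamma)$ is a
singleton. Otherwise every argument factors uniquely through the morphism
$\mathrm{tick}$ that is the identity on clocks and lowers the time of $k(\gamma)$ by
one. Evaluation at $(\mathrm{tick},\ast)$ is then a bijection
\[
(\Pi_{\tick k}B)(\gamma)\cong B([\gamma,\mathrm{tick},\ast]).
\]
In \cite{MMV20} the delay type is defined to be $\{\ast\}$ in the first case and the
right-hand side in the second. This isomorphism is stable, so the lemmas of
Sections~\ref{sec:binders}--\ref{sec:cirr} transfer along it. It also preserves
smallness and singleton fibres. The later proofs use nothing else about
$\Pi_{\tick k}$, so they apply to either encoding.

With their encoding, the fixed points agree by the uniqueness in Lemma~\ref{lem:fix}.
Their codes and inclusions are defined over $\Clk^\Delta$ extended by generic
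premises, as codes for the appropriate families, and are then reindexed. The presheaf
$\Clk^\Delta$ is tight for the clock set that sends a map $\Delta\to w$ to its image,
and so are these extensions. By Lemma~\ref{lem:tight} their operations agree with ours
there, and by stability they agree everywhere. Theorem~\ref{thm:main} thus holds for
the interpretation of \cite{MMV20} itself.

\section{Conclusion and future work}

Soundness of the presheaf model of CloTT follows from one formula for dependent
products, one closure argument for clock irrelevance and one uniqueness argument for
codes. Outside Section~\ref{sec:agree} we used only that times are well ordered and
have successors. The proof therefore applies unchanged when times range over any
small limit ordinal, a variation studied in~\cite{Mog25}.

As in \cite{MMV20}, the theorem concerns the syntax in which application to $\diamond$
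binds a clock. The question raised there, whether different elaborations of the
original rule of \cite{BGM17} always have the same denotation, is not addressed here.

\end{document}
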